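\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\title{\bf\Large Induced non-Abelian Chern-Simons effective action in\\ very special relativity to all orders in the VSR mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we obtain all one-loop gluon $N$-point functions induced by a fermion in $(2+1)$-dimensional very special relativity (VSR), without expanding in the VSR mass $m$. A gauge-invariant infrared regulator is placed in the Lagrangian. At non-exceptional momenta, we show that it can be removed after a single subtraction, a gluon mass term, and that the resulting $\langle GG\rangle$ agrees with the pair-production rate. The complete dimension-three action is the ordinary Chern-Simons action, with ${\rm sgn}(m_q)$ replaced by $m_q/\sqrt{m_q^2+m^2}$, where $m_q$ is the Dirac mass. We then determine all non-local terms of dimensions four and five, which involve up to five gluons and contain logarithms of ratios of light-cone momenta. Finally, we show that pure gauge fields solve the full field equation. This corrects the previously reported $O(m^2)$ action, which is not gauge invariant.
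\end{abstract}

\section{Introduction}

Neutrino masses require an extension of the Standard Model. In very special relativity (VSR), they are obtained without new particles, by reducing the Lorentz group to a subgroup that preserves the direction of a null vector $n$ \cite{CG}. A fermion can then have a non-local mass term proportional to $m^2\slashed n/(n.\partial)$, whose gauged version contains vertices with any number of gauge bosons \cite{DM,AR}.

In three dimensions the subgroup is SIM(1). An ordinary massive fermion induces a Chern-Simons action there \cite{Redlich,Dunne}, and one can ask how VSR changes it. The abelian case was treated in ref.~\cite{abelian}. The closest work to ours is that of Haghgouyan, Ghasemkhani, Bufalo and Soto \cite{source}, who studied the non-abelian case at order $m^2$. They obtained the low-energy two-point function and parts of the three-point function, and discussed the VSR part of the four-point function qualitatively. They proposed a Chern-Simons action with non-local corrections, and concluded that pure gauge fields no longer solve its field equation.

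The main obstacle in such computations is the pole $1/(n.k)$ in the loop. Refs.~\cite{abelian,source} use the Mandelstam-Leibbrandt prescription \cite{ML,AlfaroML}, and replace its second null vector $\bar n$ by a function of the external momenta \cite{Alfaro17}. Beyond two external legs, this replacement needs further rules to respect the Ward identities \cite{AS,Alfaro23}. More recently, Alfaro has proposed to send $\bar n\to0$, which sets to zero every integral with an uncancelled pole \cite{Alfaro23}. Earlier, Dunn and Mehen had identified the infrared divergences of the four-dimensional self-energies and removed them with a ``$+$'' prescription \cite{DM}. The relation to light-front field theory and to principal values was discussed by Ilderton \cite{Ilderton}. To our knowledge, the complete non-abelian action has not been obtained in any of these approaches.

Our goal is to obtain it for any number of gluons and any value of $m$. We use the light-cone gauge, as in \cite{DM,Ilderton}, and the standard light-front splitting of the fermion propagator \cite{BPP}. In these variables, the VSR fermion is a light-front fermion whose kinetic mass and vertex mass differ, a distinction known from light-front renormalization \cite{Burkardt}. This allows us to write each amplitude as a combination of ordinary Dirac amplitudes plus a finite scalar integral, Eqs.~\eqref{split} and \eqref{master}.

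The paper is arranged as follows. In section \ref{sec2}, we define the regulated model and derive the general $N$-point function. In section \ref{sec3}, we compute $\langle GG\rangle$ and compare it with unitarity and with earlier prescriptions. Section \ref{sec4} treats $\langle GGG\rangle$, and section \ref{sec5} the four- and five-point functions. In section \ref{sec6}, we assemble the action and study its field equation. Section \ref{conc} contains our final remarks. The required properties of the loop integrals are proved in Appendix \ref{apA}.

\section{The model}
\label{sec2}

We consider the Lagrangian of ref.~\cite{source},
\begin{equation}
\mathcal L=\bar\psi K\psi,\qquad K=\slashed P-m_q-\frac{m^2}{2}\frac{\slashed n}{n.P},\qquad P_\mu=i\partial_\mu+gG_\mu ,
\end{equation}
with an external $SU(N_c)$ field $G_\mu=G_\mu^aT^a$ and $m_q\neq0$. The physical fermion mass is $\mu=(m_q^2+m^2)^{1/2}$, and the effective action is $\Gamma[G]=-i\,{\rm Tr}\ln K$. We take the metric $(+,-,-)$, $\epsilon^{012}=1$, $\gamma^\mu=(\sigma_2,i\sigma_3,i\sigma_1)$ and $n_\mu=(1,0,1)$. The light-cone components are $k^\pm=k^0\pm k^2$ and $k^\perp=k^1$, so that $n.k=k^+$ and $k.k=k^+k^--(k^\perp)^2$.

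Throughout, the external momenta are \emph{non-exceptional}: no proper non-empty subset of them has vanishing total $n.p$. The vertices of ref.~\cite{source} already need this condition for their decomposition into simple poles.

\subsection{Regularization and light-cone gauge}

Let $\chi(s)$ be any smooth even function with $0\le\chi\le1$, which vanishes near $s=0$ and equals one for $|s|\ge1$. We make the replacement
\begin{equation}
\frac1{n.P}\ \to\ f_\delta(n.P),\qquad f_\delta(u)=\frac{\chi(u/\delta)}{u},
\label{reg}
\end{equation}
in $K$. Any function of $n.P$ is gauge covariant. The regulator is also invariant under the null rotation of SIM(1), while the boost only rescales $\delta$. All vertices are now smooth in the loop momentum. Ultraviolet divergences are treated by analytic continuation, which produces no poles at one loop in three dimensions. As explained in Appendix \ref{apA}, the integrals allow shifts and the cancellation of propagators, so the Ward identities hold for every $\delta$.

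We can therefore pass to the light-cone gauge. We define, as power series in $g$,
\begin{equation}
W=1-\frac{g}{in.\partial}\,(n.G\,W),\qquad a_\mu=W^{-1}(gG_\mu+i\partial_\mu)W=g\Big(G_\mu-\frac{\partial_\mu}{n.\partial}\,n.G\Big)+O(g^2).
\label{lc}
\end{equation}
Then $n.a=0$ and $\Gamma[G]=\Gamma[a/g]$. The field $a_\mu$ is gauge invariant, since $W\to UW$ under a gauge transformation $U$. The one-point function vanishes by the color trace, so an $N$-point function involves $W$ only up to order $N-1$, where it is non-singular. Inserting \eqref{lc} into the results below gives the amplitudes for arbitrary polarizations, including the graphs with multi-gluon VSR vertices.

We write $A=a^\perp$, $\phi=a^-$, $u=k^+$ and $z=k^\perp+im_q$. In this gauge $\gamma^0K=S^{-1}+V$, with
\begin{equation}
V=\begin{pmatrix}\phi&A\\A&0\end{pmatrix},\qquad
S(k)=\frac{1}{k^2-m_q^2-m^2\chi(u/\delta)+i0}\begin{pmatrix}u&-z\\-\bar z&\tilde k^-\end{pmatrix},
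\label{rules}
\end{equation}
where $\tilde k^-=k^--m^2f_\delta(u)$. Hence
\begin{equation}
\Gamma=\sum_{N\ge2}\frac1N\int_p\tr\cA_N,\qquad
\cA_N=i(-1)^N\int\frac{d^3k}{(2\pi)^3}\,{\rm sp}\big[V_1S(k_1)\cdots V_NS(k_N)\big].
\label{AN}
\end{equation}
Here sp is the spinor trace, tr is the color trace, and $\int_p=\int\prod_j\frac{d^3p_j}{(2\pi)^3}\,(2\pi)^3\delta(\sum_j p_j)$. The vertex $V_j$ contains the coefficient $a_j$ of $e^{-ip_j.x}$ in $a$, and the color matrices are always kept in the cyclic order $1,\dots,N$. With indices taken modulo $N$, we set
\begin{equation}
k_j=k+q_j,\qquad p_j=k_{j-1}-k_j,\qquad u_j=n.k_j,\qquad \omega_j=n.p_j=u_{j-1}-u_j .
\end{equation}
We also abbreviate $\omega_{jl}=\omega_j+\omega_l$, $\lambda_{jl}=\ln|\omega_j/\omega_l|$ and $\chi_j=\chi(u_j/\delta)$. The symbol $\cyc$ denotes the sum over the $N$ cyclic relabelings. We work in the region $(q_j-q_l)^2<2m_q^2$, and define the amplitudes elsewhere by continuation with $\mu^2\to\mu^2-i0$.

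\subsection{The general $N$-point function}

We first remove the regulator for $N\ge3$. Consider a term with $L$ propagators, $r$ powers of $k^-$, and at most one factor $f_\delta(u_j)$ for each $j$. In Appendix \ref{apA} we show that it has a limit for $\delta\to0$ if
\begin{equation}
r\le L-2\quad\text{(no factor $f_\delta$)},\qquad\qquad r\le L-3\quad\text{(otherwise)}.
\label{cond}
\end{equation}
The limit is the Feynman-parameter integral with all $\chi_j=1$, taken as a principal value.

In \eqref{rules}, both $k^-$ and $f_\delta$ enter the numerator only through the lower right entry of $S$. Since the lower right entry of $V$ vanishes, two neighbouring propagators cannot both contribute this entry. A monomial therefore contains at most $\lfloor N/2\rfloor$ factors $\tilde k^-$, and $\lfloor N/2\rfloor\le N-2$ for $N\ge3$. Thus \eqref{cond} holds. It follows that \emph{every $\cA_N$ with $N\geq 3$ has a finite limit, which is independent of $\chi$ and SIM(1) invariant}.

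To evaluate it, we note that the same limit is obtained from the unregulated integrand multiplied by $\prod_j\chi_j$. In that expression we may use the identity
\begin{equation}
S(k)=\frac{u}{k^2-\mu^2}\begin{pmatrix}1\\-\bar z/u\end{pmatrix}\begin{pmatrix}1&-z/u\end{pmatrix}+\frac1u\begin{pmatrix}0\\1\end{pmatrix}\begin{pmatrix}0&1\end{pmatrix}.
\label{lf}
\end{equation}
Let $C$ be the set of lines on which the second term is chosen. It contains no two neighbours, again because the lower right entry of $V$ vanishes. Multiplying out, we find
\begin{align}
{\rm sp}\prod_{j}V_jS(k_j)&=\sum_C\frac{\cN_C}{\prod_{j\notin C}(k_j^2-\mu^2)},\\
\cN_C&=\prod_{j\in C}\frac{A_jA_{j+1}}{u_j}\ \prod_{j\notin C}u_j\prod_{j:\ j-1,\,j\notin C}\Big(E_j+im_q\frac{\omega_jA_j}{u_{j-1}u_j}\Big),
\label{NC}
\end{align}
where
\begin{equation}
E_j=\frac{k_{j-1}.a_j}{u_{j-1}}+\frac{k_j.a_j}{u_j},\qquad k.a=\tfrac12u\phi-k^\perp A .
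\end{equation}
The numerator $\cN_C$ is independent of $k^-$ and has at most a simple pole in each $u_j$.

Now $\mu$ occurs only in the denominators, and the numerators are polynomials in $m_q$, which we write as $\cN_C=\sum_hm_q^h\,\cN_{C,h}$. At $m_q=\pm\mu$ we have $m=0$, and the integrand is that of an ordinary Dirac fermion. We subtract the linear function of $m_q$ that interpolates between these two values. This replaces $m_q^h$ by
\begin{equation}
c_h=\begin{cases}m_q^h-\mu^h,&h\text{ even},\\ m_q^h-m_q\mu^{h-1},&h\text{ odd}.\end{cases}
\end{equation}
In particular $c_0=c_1=0$, $c_2=-m^2$, $c_3=-m^2m_q$ and $c_4=m^4-2m^2\mu^2$. If $\cA^{D}_N(M)$ denotes the amplitude of an ordinary Dirac fermion of mass $M$, we arrive at
\begin{equation}
\cA_N=\frac12\Big(1+\frac{m_q}{\mu}\Big)\cA_N^{D}(\mu)+\frac12\Big(1-\frac{m_q}{\mu}\Big)\cA_N^{D}(-\mu)+\cR_N .
\label{split}
\end{equation}
The remainder $\cR_N$ contains only $h\ge2$, which requires $N-2|C|\ge2$. Its terms thus have $L=N-|C|\ge3$ propagators and $r=0$, so that each of them satisfies \eqref{cond}. By Eq.~\eqref{basic},
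\begin{equation}
\cR_N=-\frac1{8\pi^2}\sum_C(-1)^{|C|}(L-2)!\int_{-\infty}^\infty dw\,\bigg\langle\frac{\sum_{h\ge2}c_h\,\cN_{C,h}}{(w^2+\Delta)^{L-1}}\bigg\rangle .
\label{master}
\end{equation}
Here
\begin{gather}
\langle X\rangle={\rm PV}\!\int_{x_j\geq0}\prod_jdx_j\ \delta\Big(1-\sum_j x_j\Big)X,\qquad \Delta=\mu^2-\sum_{j<l}x_jx_l(q_j-q_l)^2,\nonumber\\
k_j=q_j-\sum_lx_lq_l+w\,e_\perp ,
\end{gather}
and $e_\perp$ is the unit vector along $x^1$. There is one Feynman parameter for each line outside $C$. When $C$ is not empty, we list these lines as a subscript on the bracket. The $w$ integral converges, because the numerator has degree at most $L-2$ in $w$.

Eqs.~\eqref{split} and \eqref{master} give all $N\ge3$ amplitudes, for any $m$ and without a low-energy expansion. After expanding in $1/\mu$ and taking partial fractions, every bracket is evaluated by Eq.~\eqref{dd}. Hence, at each order, the dependence on the $\omega_j$ consists of rational functions and single logarithms.

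We call the number of fields plus the degree in the momenta the \emph{dimension} $d$ of a term, and show it as a superscript. Such a term is proportional to $\mu^{3-d}$ at fixed $m_q/\mu$. By boost invariance, we may equally count $A$ and $p^\perp$ as one, $\phi$ and $p^-$ as two, and $\omega$ as zero. The expansion is polynomial in $A$, $\phi$, $p^\perp$ and $p^-$. Therefore $d\ge N$, and the term with $d=N$ is obtained by setting $\phi=p^\perp=p^-=0$. Moreover, the reflection $x^1\to-x^1$ multiplies $\cN_{C,h}$ by $(-1)^h$, so that $d$ and $h$ are both even or both odd.

\section{One-loop 2-point function $\langle GG\rangle$}
\label{sec3}

For $N=2$, the condition \eqref{cond} fails and we keep $\delta$ finite. We put $p=p_1$ and $\omega=\omega_1$, and use the null rotation to set $p^\perp=0$. The numerator in \eqref{AN} is
\begin{equation}
\phi_1\phi_2u_1u_2-\phi_1A_2(u_1\bar z+u_2z)-A_1\phi_2(u_2\bar z+u_1z)+A_1A_2\big(z^2+\bar z^2+\tilde k_1^-u_2+\tilde k_2^-u_1\big).
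\end{equation}
We shift to $k_1=\ell-xp$ and $k_2=\ell+(1-x)p$, and apply \eqref{basic}. This gives
\begin{equation}
\cA_2=\frac1{8\pi}\int_0^1dx\bigg[\frac{x(1-x)\omega^2\phi_1\phi_2+im_q\omega(\phi_1A_2-A_1\phi_2)}{\sqrt{\Delta_\delta}}-B\,A_1A_2\bigg],
\end{equation}
where $\Delta_\delta=m_q^2+m^2[(1-x)\chi_1+x\chi_2]-x(1-x)p^2$ and, at $\ell^+=0$,
\begin{equation}
B=2\sqrt{\Delta_\delta}+2(1-2x)\,\omega\frac{\partial\sqrt{\Delta_\delta}}{\partial\ell^+}
+\frac{1}{\sqrt{\Delta_\delta}}\Big[m^2\Big(\frac{1-x}{x}\chi_1+\frac{x}{1-x}\chi_2\Big)-2m_q^2-2x(1-x)p^2\Big].
\end{equation}
The regulator acts only within a distance $\delta/|\omega|$ of $x=0$ and $x=1$. Rescaling $x$ or $1-x$ by this distance shows that these two intervals contribute a constant $\kappa_\chi A_1A_2$ as $\delta\to0$. Between them,
\begin{equation}
B=\frac1{\sqrt\Delta}\Big[\frac{m^2}{x(1-x)}-4x(1-x)p^2\Big],\qquad \Delta=\mu^2-x(1-x)p^2 .
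\end{equation}
Expanding in $p^2$ and integrating term by term, we have
\begin{equation}
\int_0^1\frac{dx}{x(1-x)}\Big(\frac1{\sqrt\Delta}-\frac1\mu\Big)=\frac2\mu\sum_{l\ge1}\frac1l\Big(\frac{p^2}{4\mu^2}\Big)^l=-\frac2\mu\ln\Big(1-\frac{p^2}{4\mu^2}\Big).
\end{equation}
The whole regulator dependence of $\Gamma$ is therefore contained in the term
\begin{equation}
\Big(\kappa_\chi-\frac{m^2}{4\pi\mu}\ln\frac{|\omega|}{\delta}\Big)A_1A_2 .
\label{div}
\end{equation}
The functional $\int\tr A^2$ is the gauge-invariant VSR gluon mass term \cite{DM,AR}. We subtract \eqref{div}, which is itself gauge invariant, and thereby restore the boost symmetry. A finite constant $\kappa$ multiplying $A_1A_2$ remains free. The choice $\kappa=0$ means that no such mass is induced, as in \cite{DM,source,Alfaro23}.

In covariant form, the quadratic part of the result is $g^2\,\Pi^{\mu\nu}G_{1\mu}G_{2\nu}$, with
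\begin{equation}
\Pi^{\mu\nu}=\Pi_e\,(p^\mu p^\nu-p^2\eta^{\mu\nu})+i\Pi_o\,\epsilon^{\mu\nu\rho}p_\rho
+\Pi_n\Big[\frac{n^\mu p^\nu+n^\nu p^\mu}{n.p}-\eta^{\mu\nu}-\frac{p^2n^\mu n^\nu}{(n.p)^2}\Big]
\label{Pi}
\end{equation}
and
\begin{equation}
\Pi_e=\frac1{2\pi}\int_0^1dx\,\frac{x(1-x)}{\sqrt\Delta},\qquad
\Pi_o=\frac{m_q}{4\pi}\int_0^1\frac{dx}{\sqrt\Delta},\qquad
\Pi_n=\kappa+\frac{m^2}{4\pi\mu}\ln\Big(1-\frac{p^2}{4\mu^2}\Big).
\label{ff}
\end{equation}
The functions $\Pi_e$ and $\Pi_o$ are those of ref.~\cite{abelian}, while $\Pi_n$ is different.

\subsection{The tensorial structure}

Refs.~\cite{abelian,source} include a fourth structure, which provides their VSR correction to the Chern-Simons kinetic term:
\begin{equation}
X_{\mu\nu}=\epsilon_{\mu\nu\rho}\frac{n^\rho}{n.p}+\frac{(n_\mu\epsilon_{\nu\rho\sigma}-n_\nu\epsilon_{\mu\rho\sigma})p^\rho n^\sigma}{(n.p)^2}.
\label{X}
\end{equation}
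This tensor is antisymmetric and transverse, so in three dimensions it is a multiple of $\epsilon_{\mu\nu\rho}p^\rho$. But $n^\mu X_{\mu\nu}=0$, whereas $\epsilon_{\mu\nu\rho}n^\mu p^\rho\ne0$. Hence $X_{\mu\nu}$ vanishes identically. This explains the observation in \cite{abelian} that it does not contribute to the Hall current.

\subsection{Unitarity}

The function $\Pi_n$ can be tested against the pair-production rate, which needs no prescription because $n.k\neq0$ on the mass shell. Take $p^2=s>4\mu^2$ at rest, with polarization $A=1$, $\phi=0$. The pair has $x=(1+\beta\cos\theta)/2$ and $k^\perp=\frac12\sqrt s\,\beta\sin\theta$, where $\beta^2=1-4\mu^2/s$. The residue of \eqref{lf} gives the squared amplitude
\begin{equation}
|\mathcal M|^2=\frac{(1-2x)^2(k^\perp)^2+m_q^2}{x(1-x)}=s-s\beta^2\sin^2\theta-\frac{4m^2}{1-\beta^2\cos^2\theta}.
\end{equation}
The two-body phase space is $1/(4\sqrt s)$, and the optical theorem requires
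\begin{equation}
{\rm Im}\,(s\Pi_e+\Pi_n)=\frac1{8\sqrt s}\int_0^{2\pi}\frac{d\theta}{2\pi}|\mathcal M|^2=\frac{s+4\mu^2}{16\sqrt s}-\frac{m^2}{4\mu}.
\label{opt}
\end{equation}
The two terms on the right are precisely $s\,{\rm Im}\,\Pi_e$ and ${\rm Im}\,\Pi_n$ of \eqref{ff}.

The two prescriptions based on $\bar n$ do not pass this test. The rule of ref.~\cite{Alfaro23} gives $\Pi_n=0$ and misses the last term of \eqref{opt}. Eq.~(3.8) of ref.~\cite{abelian}, on which \cite{source} relies, gives
\begin{equation}
\Pi_n^{\rm ML}=\frac{m^2}{4\pi}\int_0^1\frac{dx}{x}\Big[\frac1{\sqrt{\mu^2-xp^2}}-\frac1{\sqrt\Delta}\Big].
\end{equation}
Its first term has a branch point at $p^2=\mu^2$, below the pair threshold. That term also reverses the sign at low energy, from our $-m^2p^2/(16\pi\mu^3)$ to $+m^2p^2/(16\pi\mu^3)$.

\section{One-loop 3-point function $\langle GGG\rangle$}
\label{sec4}

For $N=3$, only $C=\emptyset$ contributes to \eqref{master}, and the numerator is at most linear in $w$. The complete remainder is
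\begin{equation}
\cR_3=-\frac{m^2}{16\pi}\bigg\langle\frac1{\Delta^{3/2}}\bigg[\cyc\frac{\omega_1\omega_2}{u_1}A_1A_2E_3+im_q\frac{\omega_1\omega_2\omega_3}{u_1u_2u_3}A_1A_2A_3\bigg]\bigg\rangle ,
\label{R3}
\end{equation}
where $\Delta=\mu^2-\cyc x_2x_3p_3^2$, and $k_1=x_2p_2-x_3p_1$ together with its cyclic images. For integrals with a pole in $u_1$, we put $x_2=\rho v$ and $x_3=\rho(1-v)$. The measure becomes $\rho\,d\rho\,dv$ on the unit square, and $k_1=-\rho(p_1+vp_3)$. We find
\begin{equation}
\Big\langle\frac1{u_1}\Big\rangle=\frac{\lambda_{12}}{\omega_3},\qquad
Y_1\equiv\Big\langle\frac{k_1}{u_1}\Big\rangle=\frac{p_3}{2\omega_3}-\frac{\lambda_{12}}{2\omega_3^2}\,Q,\qquad Q=\omega_1p_2-\omega_2p_1 .
\label{Y}
\end{equation}
The vector $Q$ is cyclically invariant and satisfies $n.Q=0$.

\subsection{Parity-odd contribution}

By partial fractions,
\begin{equation}
\frac{\omega_1\omega_2\omega_3}{u_1u_2u_3}=-\frac{\omega_3}{u_1}-\frac{\omega_1}{u_2}-\frac{\omega_2}{u_3}.
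\label{pf}
\end{equation}
The dimension-three term is obtained with $\Delta=\mu^2$. By \eqref{Y}, it is proportional to $\lambda_{12}+\lambda_{23}+\lambda_{31}$, and therefore
\begin{equation}
\cR_3^{(3)}=0 .
\label{R33}
\end{equation}
This conclusion is not special to our regulator. The rule of \cite{Alfaro23} discards \eqref{pf} altogether. In the Mandelstam-Leibbrandt prescription, the scalar integral with one pole carries a factor $\bar n.q$, with $q$ an external momentum \cite{AlfaroML}, so that \eqref{pf} starts at dimension five.

For the next order in the expansion of $\Delta^{-3/2}$, the same variables give
\begin{gather}
\Big\langle\frac{x_2x_3\,\omega_3}{u_1}\Big\rangle=\frac{\omega_2-\omega_1}{6\omega_3}+\frac{\omega_1\omega_2}{3\omega_3^2}\lambda_{12},\nonumber\\
\Big\langle\frac{x_2x_3\,\omega_1}{u_2}\Big\rangle=-\frac16-\frac{\omega_2}{6\omega_1}\lambda_{23},\qquad
\Big\langle\frac{x_2x_3\,\omega_2}{u_3}\Big\rangle=\frac16-\frac{\omega_1}{6\omega_2}\lambda_{31}.
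\end{gather}
Hence, the first non-local correction to the Chern-Simons self-coupling is
\begin{equation}
\cR_3^{(5)}=\frac{im^2m_q}{64\pi\mu^5}A_1A_2A_3\cyc p_3^2\Big[\frac{\omega_2-\omega_1}{\omega_3}+\frac{2\omega_1\omega_2}{\omega_3^2}\lambda_{12}-\frac{\omega_2}{\omega_1}\lambda_{23}-\frac{\omega_1}{\omega_2}\lambda_{31}\Big].
\label{R35}
\end{equation}
It does not vanish: for $(\omega_1,\omega_2,\omega_3)\propto(1,-2,1)$, the coefficient of $p_3^2$ in the sum is $6\ln2-3$.

\subsection{Parity-even contribution}

Using partial fractions with $k_2=k_1-p_2$ and $k_3=k_1+p_1$, we obtain
\begin{equation}
\Big\langle\frac{\omega_1\omega_2}{u_1}E_3\Big\rangle=a_3.\Big[\frac{\lambda_{12}}{\omega_3}(\omega_1p_2+\omega_2p_1)+\omega_1(Y_2-Y_1)+\omega_2(Y_1-Y_3)\Big].
\end{equation}
The differences $Y_j-Y_l$ are orthogonal to $n$. In \eqref{R3} they therefore all multiply $A_1A_2A_3$, and their cyclic sum is $\cyc(\omega_2-\omega_1)Y_1$. We also have
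\begin{equation}
\omega_1p_2+\omega_2p_1=\frac{2\omega_1\omega_2\,p_3+(\omega_2-\omega_1)Q}{\omega_3},\qquad
\cyc\frac{\omega_2-\omega_1}{\omega_3}\,p_3=2Q\cyc\frac1{\omega_3}.
\end{equation}
These relations lead to the VSR correction of the Yang-Mills cubic vertex,
\begin{equation}
\cR_3^{(4)}=-\frac{m^2}{16\pi\mu^3}\cyc A_1A_2\;a_3.\bigg[\frac{2\omega_1\omega_2\lambda_{12}}{\omega_3^2}\,p_3+\Big(\frac1{\omega_3}+\frac{(\omega_2-\omega_1)\lambda_{12}}{2\omega_3^2}\Big)Q\bigg].
\label{R34}
\end{equation}
The coefficient of $A_1A_2\phi_3$ is proportional to $\omega_1\omega_2\lambda_{12}/\omega_3$, which is not a rational function. Thus no action built from finitely many powers of $1/(n.P)$ can reproduce this vertex.

As a check, let $\omega_3\to0$. The displayed square bracket tends to $p_1-p_2$, and the other two cyclic terms cancel. What remains is the minimal coupling of $a_3$ to the $O(p^2)$ term of $\Pi_n$, as expected from the residual gauge freedom of the light-cone gauge.

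\section{One-loop 4-point and 5-point functions}
\label{sec5}

\subsection{Parity-even contribution}

At dimension four, we may set $\phi=p^\perp=p^-=0$, so that $E_j=-wA_j(u_{j-1}+u_j)/(u_{j-1}u_j)$. The numerators with $h\geq2$ vanish for $k^+\to\infty$, and are thus the sums of their poles. At $u_1=0$ we have $(u_2,u_3,u_4)=(-\omega_2,-\omega_{23},\omega_1)$. Omitting the factor $A_1A_2A_3A_4$, Eq.~\eqref{NC} gives
\begin{gather}
\cN_{\emptyset,2}=2w^2\cyc\frac{\omega_1\omega_2-\omega_{23}^2}{\omega_{23}\,u_1},\qquad
\cN_{\emptyset,4}=\cyc\frac{\omega_3\omega_4}{\omega_{23}\,u_1},\nonumber\\
\cN_{\{3\},2}=-\frac{\omega_1\omega_2}{u_1u_3}=\frac{\omega_1\omega_2}{\omega_{23}}\Big(\frac1{u_1}-\frac1{u_3}\Big).
\end{gather}
After the $w$ integration, Eq.~\eqref{master} becomes
\begin{equation}
\cR_4^{(4)}=\frac{A_1A_2A_3A_4}{32\pi\mu^3}\bigg[m^2\Big\langle\frac{\cN_{\emptyset,2}}{w^2}\Big\rangle-2m^2\cyc\langle\cN_{\{3\},2}\rangle_{124}-\frac{3c_4}{\mu^2}\langle\cN_{\emptyset,4}\rangle\bigg].
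\end{equation}
We introduce the cross-ratio $\zeta=\omega_1\omega_3/(\omega_{12}\omega_{23})$, which goes to $1-\zeta$ under a cyclic shift, and the functions
\begin{equation}
J=\zeta\ln\Big|\frac{\omega_1}{\omega_{23}}\Big|+(1-\zeta)\ln\Big|\frac{\omega_2}{\omega_{23}}\Big|,\qquad
H=\frac12\cyc J=\zeta\ln|\zeta|+(1-\zeta)\ln|1-\zeta| .
\end{equation}
From \eqref{dd},
\begin{equation}
\Big\langle\frac1{u_1}\Big\rangle=\frac{\omega_{23}J}{2\omega_3\omega_4},\qquad
\Big\langle\frac1{u_1}\Big\rangle_{124}=-\frac{\lambda_{12}}{\omega_{12}},\qquad
\Big\langle\frac1{u_3}\Big\rangle_{124}=2\Big\langle\frac1{u_3}\Big\rangle .
\end{equation}
It follows that $\langle\cN_{\emptyset,4}\rangle=H$ and $\cyc\langle\cN_{\{3\},2}\rangle_{124}=2H-\cyc\omega_1\omega_2\lambda_{12}/(\omega_{12}\omega_{23})$. The VSR correction of the Yang-Mills quartic vertex is therefore
\begin{equation}
\cR_4^{(4)}=\frac{m^2A_1A_2A_3A_4}{32\pi\mu^3}\bigg\{\Big(2-\frac{3m^2}{\mu^2}\Big)H+\cyc\Big[\frac{\omega_1\omega_2-\omega_{23}^2}{\omega_3\omega_4}\,J+\frac{2\omega_1\omega_2}{\omega_{12}\omega_{23}}\lambda_{12}\Big]\bigg\}.
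\label{R44}
\end{equation}

A constant $A_4$ acts as a shift of $q_3^\perp$, so for $\omega_4\to0$ this expression should tend to $(\partial\cR_3^{(4)}/\partial q_3^\perp)A_4$. As a check, at $(\omega_1,\omega_2,\omega_3)\propto(1,-2,1)$, both sides give the value $6-4\ln2$ for the curly bracket.

\subsection{Parity-odd contribution}

For $N=4$, the only odd term has $C=\emptyset$ and $h=3$. It is linear in $w$, and gives
\begin{equation}
\cR_4^{\rm odd}=-\frac{3im^2m_q}{32\pi}\cyc\omega_1\omega_2\omega_3\,A_1A_2A_3\Big\langle\frac{E_4}{u_1u_2\,\Delta^{5/2}}\Big\rangle\Big|_{w=0}.
\label{R45}
\end{equation}
Its dimension-five part $\cR_4^{(5)}$ is obtained by setting $\Delta=\mu^2$.

The last term of dimension five has $N=5$. With $z=w+im_q$, and omitting the fields,
\begin{equation}
\cN_\emptyset=-\prod_{j=1}^5\Big(z+\bar z\,\frac{u_{j-1}}{u_j}\Big),\qquad \cN_{\{4\},3}=-i\frac{\omega_1\omega_2\omega_3}{u_1u_2u_4}.
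\end{equation}
Let $e_l$ be the elementary symmetric functions of the ratios $u_{j-1}/u_j$, so that $e_5=1$. Then
\begin{equation}
\cN_{\emptyset,5}=i(e_1-e_2+e_3-e_4)=i\prod_j\frac{\omega_j}{u_j},\qquad
\cN_{\emptyset,3}=-2iw^2(e_1+e_2-e_3-e_4).
\end{equation}
By \eqref{odd}, $\langle\cN_{\emptyset,5}\rangle=0$. This removes the term with $c_5$, and it also shows that $\langle e_2-e_3\rangle=\langle e_1-e_4\rangle=\cyc\omega_{12}\langle1/u_1\rangle$. Hence
\begin{equation}
\cR_5^{(5)}=\frac{3im^2m_q}{32\pi\mu^5}A_1\cdots A_5\cyc\bigg[\Big\langle\frac{\omega_1\omega_2\omega_3}{u_1u_2u_4}\Big\rangle_{1235}-2\omega_{12}\Big\langle\frac1{u_1}\Big\rangle\bigg].
\label{R55}
\end{equation}
After partial fractions, the brackets in $\cR_4^{(5)}$ and $\cR_5^{(5)}$ are the finite sums \eqref{dd}.

\section{Effective action and field equation}
\label{sec6}

The Dirac amplitudes in \eqref{split} generate a local and Lorentz-invariant derivative expansion. Up to dimension four it consists of the Chern-Simons and Yang-Mills actions \cite{Redlich,Dunne}, whose coefficients are fixed by $\Pi_o(0)=m_q/(4\pi\mu)$ and $\Pi_e(0)=1/(12\pi\mu)$. At dimension three there is nothing else: $\Pi_n$ contains only even dimensions, $\cR_3^{(3)}$ vanishes, and $N\ge4$ requires $d\ge4$. Therefore, to all orders in $m$,
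\begin{equation}
\Gamma^{(3)}=-\frac{g^2}{8\pi}\frac{m_q}{\sqrt{m_q^2+m^2}}\int d^3x\ \epsilon^{\mu\nu\rho}\,\tr\Big(G_\mu\partial_\nu G_\rho-\frac{2ig}{3}G_\mu G_\nu G_\rho\Big).
\label{CS}
\end{equation}
The overall sign depends on the conventions for $\gamma^\mu$ and $\epsilon^{\mu\nu\rho}$. With $F_{\mu\nu}=\partial_\mu G_\nu-\partial_\nu G_\mu-ig[G_\mu,G_\nu]$, the other terms up to dimension five are $\Gamma^{(2)}=\frac\kappa2\int d^3x\,\tr A^2$ and
\begin{align}
\Gamma^{(4)}&=\int d^3x\ \tr\Big[-\frac{g^2}{48\pi\mu}F_{\mu\nu}F^{\mu\nu}+\frac{m^2}{32\pi\mu^3}A\Box A\Big]+\sum_{N=3}^4\frac1N\int_p\tr\cR_N^{(4)},\\
\Gamma^{(5)}&=\frac{m_q}{\mu}\,\Gamma^{(5)}_{D}(\mu)+\sum_{N=3}^5\frac1N\int_p\tr\cR_N^{(5)} ,
\end{align}
where $\Gamma_D^{(5)}(\mu)$ is the local term induced by an ordinary Dirac fermion of mass $\mu$.

The field equation of \eqref{CS} is $F_{\mu\nu}=0$, without VSR corrections. Its pure gauge solutions also survive all higher terms. Indeed, by gauge invariance, the current $\mathcal J^\mu=\delta\Gamma/\delta G_\mu$ obeys $\mathcal J^\mu[G^U]=U\mathcal J^\mu[G]U^{-1}$. Since $\mathcal J^\mu[0]=0$, we have
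\begin{equation}
\mathcal J^\mu\Big[\frac igU\partial U^{-1}\Big]=0
\label{pure}
\end{equation}
to all orders in $U-1$, for any $m$ and $\kappa$.

Conversely, let $\kappa=0$, and consider a solution that is a power series in $1/\mu$ at fixed $m_q/\mu$, built from non-exceptional modes. In terms of $a$, the action \eqref{CS} is a non-zero multiple of $\int\tr\phi\,(n.\partial)A$. The field equations equate $(n.\partial)A$ and $(n.\partial)\phi$ to terms that carry at least one power of $1/\mu$ and vanish at $a=0$. The lowest non-zero coefficient of $a$ would then be annihilated by $n.\partial$, which is impossible for these modes. Thus $a=0$, and every such solution is a pure gauge.

Eq.~\eqref{pure} contradicts the conclusion of ref.~\cite{source}, and the reason can be seen in the action proposed in section 6 of that paper. Its quadratic VSR term is built from the tensor \eqref{X}, which is zero. Gauge invariance would then require its cubic VSR term,
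\begin{equation}
f^{abc}\epsilon_{\mu\nu\rho}n^\rho\Big(\frac{\partial^\nu}{n.\partial}G^{a\mu}\Big)(n.G^b)\Big(\frac{\Box}{(n.\partial)^2}\,n.G^c\Big),
\end{equation}
to be invariant by itself under linearized gauge transformations. This term vanishes for $n.G=0$, so it could be invariant only if it vanished identically. However, for $n.G_1=0$ its vertex is proportional to $G_1^\perp(n.G_2)(n.G_3)(p_3^2/\omega_3^2-p_2^2/\omega_2^2)$, which is not zero. That action is therefore not gauge invariant.

\section{Final remarks}
\label{conc}

We have determined the one-loop gluon effective action of three-dimensional VSR for any number of external legs and any value of $m$. Within the class of regulators \eqref{reg}, the only ambiguity is the gluon mass term. At dimension three, VSR changes only the coefficient of the Chern-Simons action. The first non-local corrections to the Yang-Mills action are given by \eqref{ff}, \eqref{R34} and \eqref{R44}, and those to the Chern-Simons action by \eqref{R35}, \eqref{R45} and \eqref{R55}. Pure gauge fields remain solutions at every order.

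Our analysis is perturbative in $G$ and restricted to non-exceptional momenta. In particular, it does not address large gauge transformations, although the level in \eqref{CS} has magnitude $|m_q|/(2\mu)$ and is not a half-integer. We note that the limits $\delta\to0$ and $n.p\to0$ do not commute. At fixed $\delta$ and sufficiently small $|\omega_j|$, all $\chi_j$ vanish on the Feynman-parameter domain, and the level has its usual magnitude $1/2$. A non-quantized perturbative coefficient and non-commuting limits also occur at finite temperature, where large gauge invariance is recovered after a resummation \cite{Dunne}. Whether this happens in VSR remains open.

\appendix

\section{Useful integrals}
\label{apA}

\subsection{The loop integral}

Consider $L$ denominators $D_j=k_j^2-m_q^2-m^2\chi_j+i0$. We write $1/D_j=-i\int_0^\infty d\alpha_j\,e^{i\alpha_jD_j}$, with $\alpha_j=Tx_j$ and $\sum_jx_j=1$, and shift to $\ell=k+\sum_jx_jq_j$. The exponent becomes $iT(\ell^2-\Delta_\delta)$, where
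\begin{equation}
\Delta_\delta=m_q^2+m^2\sum_jx_j\chi_j-\sum_{j<l}x_jx_l(q_j-q_l)^2
\end{equation}
is positive in our kinematic region. The $\ell^-$ integral of $(\ell^-)^re^{iT\ell^+\ell^-}$ is a derivative of $\delta(\ell^+)$, and the $\ell^\perp$ integral is Gaussian. Odd powers of $\ell^\perp$ drop out. For a smooth function $F(x,\ell^+)$, a numerator $(\ell^-)^r(\ell^\perp)^{2s}F$ thus contributes
\begin{equation}
\frac{i(-1)^L}{8\pi^2}\,\Gamma\big(s+\tfrac12\big)\Gamma(\nu)\int dx\,\Big(-\frac{\partial}{\partial\ell^+}\Big)^r\big[F\,\Delta_\delta^{-\nu}\big]_{\ell^+=0},\qquad \nu=L-r-s-\frac32,
\label{basic}
\end{equation}
to $\int d^3k/(2\pi)^3$. Here $dx$ is the measure on the simplex. The form used in \eqref{master} follows for $r=0$ from
\begin{equation}
\Gamma\big(s+\tfrac12\big)\Gamma(\nu)\Delta^{-\nu}=(L-2)!\int_{-\infty}^\infty \frac{w^{2s}\,dw}{(w^2+\Delta)^{L-1}}.
\end{equation}

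Only half-integer powers of $T$ occur. The analytically continued $T$ integral therefore has no poles and no boundary term at $T=0$. The definition is shift invariant by construction. A factor $D_j$ in the numerator acts as $-i\partial/\partial\alpha_j$, and leaves the integral with $\alpha_j=0$, in which line $j$ is removed. These are the two properties needed in the diagrammatic proof of the Ward identities.

\subsection{Removal of the regulator}

Let $y_j=n.q_j$ and $t(x)=\sum_jx_jy_j$. The $y_j$ are distinct for non-exceptional momenta. For a function $\Phi$ that is smooth on the closed simplex, define the compactly supported density
\begin{equation}
\varrho(t)=\int dx\,\delta\big(t-t(x)\big)\Phi(x).
\end{equation}
We claim that its distributional derivatives up to order $L-2$ are bounded functions. For $L\ge2$, $\varrho$ itself is bounded, because $t(x)$ is linear and not constant. The vector field $\xi=(\partial_{x_1}-\partial_{x_2})/(y_1-y_2)$ is tangent to the simplex and satisfies $\xi\, t(x)=1$. Integrating by parts along $\xi$ expresses $\varrho'$ as the density of $\xi\Phi$, plus densities of the same type on the faces $x_1=0$ and $x_2=0$. Each derivative thus removes at most one vertex of the simplex. After $L-2$ derivatives at least two vertices remain, which proves the claim. The bounds involve finitely many derivatives of $\Phi$, and so they are uniform in parameters that range over a compact set.

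In \eqref{basic} we have $u_j=y_j-\tau$, with $\tau=t(x)-\ell^+$. The terms considered in section \ref{sec2} take the form
\begin{equation}
I_\delta=\int dx\ \partial_\tau^r\Big[\Phi(x,\tau;\chi_1,\dots,\chi_N)\prod_{j\in \mathcal I}\frac{\chi_j}{y_j-\tau}\Big]_{\tau=t(x)},\qquad \chi_j=\chi\Big(\frac{y_j-\tau}{\delta}\Big),
\end{equation}
where $\Phi$ is smooth and independent of $\delta$. The set $\mathcal I$ may include lines without a Feynman parameter. Let $\varrho(t,\tau;\chi_1,\dots,\chi_N)$ be the density of $\Phi$. On the diagonal $\tau=t$, the operator $\partial_t+\partial_\tau$ is a total derivative. For $r\le L-2$ we can therefore move all derivatives to the first argument of $\varrho$:
\begin{equation}
I_\delta=\int dt\ R\big(t;\chi_1,\dots,\chi_N\big)\prod_{j\in\mathcal I}\frac{\chi_j}{y_j-t},\qquad R=(-\partial_t)^r\varrho\,\big|_{\tau=t}.
\end{equation}
No derivative acts on the $\chi_j$ any longer. The function $R$ is bounded, and for $r\le L-3$ it is uniformly Lipschitz in $t$ at fixed $\chi_j$.

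Outside the intervals $|t-y_j|<\delta$, which are disjoint for small $\delta$, all $\chi_j$ equal one. An interval with $j\notin\mathcal I$ contributes $O(\delta)$. In an interval with $j\in\mathcal I$, we replace $t$ by $y_j$ in the first argument of $R$ and in the other denominators. The error is $O(\delta)$ by the Lipschitz property. The remaining integrand is odd about $y_j$, and integrates to zero. Hence, under the conditions \eqref{cond}, $I_\delta$ tends to the principal-value integral with all $\chi_j=1$.

\subsection{The parameter integrals}

Put $\pi_l=\prod_{j\ne l}(y_l-y_j)$, where the indices run over the $L$ lines. The Hermite-Genocchi formula for divided differences \cite{deBoor} states that $\int dx\,\varphi^{(L-1)}(t(x))=\sum_l\varphi(y_l)/\pi_l$. For a multi-index $\alpha$, let $b=L+|\alpha|-2$ and $\varphi(t)=(t-y)^b\ln|t-y|/b!$, so that $\varphi^{(b+1)}={\rm PV}\,1/(t-y)$. Applying $\partial^\alpha=\prod_j(\partial/\partial y_j)^{\alpha_j}$ at fixed $y$, we obtain
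\begin{equation}
\Big\langle\frac{\prod_jx_j^{\alpha_j}}{y-t(x)}\Big\rangle=-\frac1{b!}\,\partial^\alpha\sum_l\frac{(y_l-y)^b\ln|y_l-y|}{\pi_l}.
\label{dd}
\end{equation}
This holds first as an identity between distributions in $y$. For $L\ge3$ both sides are continuous, so it holds pointwise. Setting $y=y_j$ after the differentiation gives the bracket with a pole $1/u_j$.

Finally, partial fractions and \eqref{dd} with $\alpha=0$ give
\begin{equation}
\Big\langle\frac1{u_1\cdots u_L}\Big\rangle=\frac{(-1)^L}{(L-2)!}\sum_{j\ne l}\frac{(y_l-y_j)^{L-2}\ln|y_l-y_j|}{\pi_j\pi_l}.
\label{odd}
\end{equation}
For odd $L$, the summand is antisymmetric in $j$ and $l$, and the sum vanishes.

\end{document}
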